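\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sol}{\mathfrak{sol}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ad}{Ad}
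\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title{Coarse embeddings of the lamplighter group into Lie groups: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We determine which connected Lie groups, and which polycyclic groups, contain a coarsely embedded copy of the lamplighter group $\Z_2\wr\Z$. Each of these groups is quasi-isometric to a real triangulable Lie group, and an embedding exists exactly when the latter has a subgroup $\SOL_a$ for some $a>0$. The answer is the same for quasi-isometric embeddings and for regular maps. Apart from nilpotent groups, the exceptions are the semidirect products $N\rtimes\R$ in which no expanded vector commutes with a contracted vector. They include infinitely many groups with the same Poincar\'e profiles as the lamplighter group. The obstruction applies to random maps whose stretching is merely integrable, so it also rules out integrable measure subgroup couplings. The main step is a semialgebraic estimate, valid in every nilpotency class, on the set of points which are close to several cosets of the expanded subgroup.
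\end{abstract}

\section{Introduction}
This paper concerns the ways in which the \textbf{lamplighter group} $L=\Z_2\wr\Z$ can sit inside a Lie group. Elements of $L$ are pairs $(w,i)$, where $w:\Z\to\Z_2$ has finite support and $i\in\Z$. We use the word metric of the generators $s_0=(0,1)$ and $s_1=(\delta_0,1)$, which act on the right by
\[
 (w,i)s_e=(w+e\delta_i,\,i+1).
\]
The associated Cayley graph is the Diestel--Leader graph $\DL(2,2)$ \cite{Woess}. Connected Lie groups always carry left-invariant Riemannian metrics. A map $f$ between metric spaces is \textbf{regular} if, for some $\kappa$, it satisfies $d(f(x),f(x'))\leq\kappa(1+d(x,x'))$ and $\kappa$ unit balls suffice to cover the preimage of any unit ball. For the spaces considered here, quasi-isometric embeddings are coarse embeddings, coarse embeddings are regular, and compositions of regular maps are regular.

The lamplighter group is a useful test space. Although it has asymptotic dimension one, its separation profile \cite{BST} is $n/\ln(n)$ \cite{HMT1}, and a regular map passes this lower bound to its target. Hume, Mackay and Tessera used it in this way in their study of Lie groups \cite{HMT2}. For $a>0$, let $\sol_a$ be the Lie algebra with basis $t,x,y$ and brackets
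\[
 [t,x]=x,\qquad [t,y]=-ay,\qquad [x,y]=0,
\]
and let $\SOL_a$ be the corresponding simply connected group. The \textbf{split oscillator group} $\Osc$ is defined in the same way from a basis $t,x,y,z$ with $z$ central, $[t,x]=x$, $[t,y]=-y$ and $[x,y]=z$. The next two theorems record what we need of \cite{HMT2} to describe the problem.

\begin{theorem}\label{thm:HMTsol}
For every $a>0$, the group $L$ quasi-isometrically embeds into $\SOL_a$.
\end{theorem}

\begin{theorem}\label{thm:HMTdich}
Let $G$ be a connected unimodular Lie group. Either the separation profile of $G$ is $O(n^\alpha)$ for some $\alpha<1$, or it is comparable to $n/\ln(n)$ and $G$ contains a quasi-isometrically embedded copy of $L$ or of $\Osc$.
\end{theorem}

In the first case there is no regular map $L\to G$. In the second case, which covers every solvable unimodular group of exponential growth, neither separation nor the more general Poincar\'e profiles give an obstruction, and these results leave open whether $G$ contains a copy of $L$. We decide this for every connected Lie group, unimodular or not.

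\subsection{Lamplighters in Lie groups}
A real Lie algebra is \textbf{triangulable} if its adjoint representation is upper triangular in some basis. A Lie group is triangulable if it is simply connected and its Lie algebra is triangulable. Every connected Lie group is quasi-isometric to a triangulable group \cite[Lemma 6.7]{Cornulier}. So is every polycyclic group, because it is virtually a cocompact lattice in a connected solvable Lie group \cite[Theorem 4.28]{Raghunathan}. We call any such triangulable group a \textbf{triangulable model} of the original group.

Let $N$ be a simply connected nilpotent Lie group and let $D$ be a derivation of its Lie algebra $\fn$ with real eigenvalues. We write
\[
 \fn=\fu^-\oplus\fn^0\oplus\fu^+,
\]
where the summands are spanned by the generalised eigenvectors of $D$ with negative, zero and positive eigenvalues respectively. They are subalgebras, and we denote the corresponding subgroups by $U^-$, $N^0$ and $U^+$. A \textbf{commuting pair} for $D$ consists of non-zero vectors $x\in\fu^+$ and $y\in\fu^-$ with $[x,y]=0$.

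\begin{theorem}\label{thm:main}
Let $G$ be a triangulable group with Lie algebra $\fg$, and let $\fn$ be the nilradical of $\fg$. The following are equivalent.
\begin{enumerate}
 \item[$(i)$] $\fg$ has a subalgebra isomorphic to $\sol_a$ for some $a>0$.
 \item[$(ii)$] There is a quasi-isometric embedding $L\to G$.
 \item[$(iii)$] There is a coarse embedding $L\to G$.
 \item[$(iv)$] There is a regular map $L\to G$.
 \item[$(v)$] Either $\dim(\fg/\fn)\geq2$, or $\dim(\fg/\fn)=1$ and $\ad(t)|_\fn$ has a commuting pair for one (equivalently, every) $t\in\fg\setminus\fn$.
\end{enumerate}
\end{theorem}

Conditions $(ii)$--$(iv)$ depend only on the quasi-isometry class of $G$. The theorem therefore applies to any connected Lie group or polycyclic group through a triangulable model. It also shows that the algebraic condition $(i)$ is visible in coarse geometry.

\begin{corollary}\label{cor:monotone}
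Let $G,G'$ be triangulable groups and suppose that there is a regular map $G\to G'$. If the Lie algebra of $G$ contains some $\sol_a$, then the Lie algebra of $G'$ contains some $\sol_b$.
\end{corollary}

For polycyclic groups, we can replace the Lipschitz condition by integrability. Measure subgroup couplings are the one-sided form of measure equivalence studied in \cite{DKLMT}. The definition is recalled in Section \ref{sec:complete}.

\begin{theorem}\label{thm:poly}
Let $\Gamma$ be a polycyclic group. If there is an integrable measure subgroup coupling from $L$ to $\Gamma$, then $L$ quasi-isometrically embeds into $\Gamma$.
\end{theorem}

Condition $(v)$ is easy to test, and it fails for many groups in the second case of Theorem \ref{thm:HMTdich}.

\begin{corollary}\label{cor:examples}
For every $p\geq1$ there is a polycyclic group $\Gamma_p$ of exponential growth and Hirsch length $4p$ which admits neither a regular map nor an integrable measure subgroup coupling from $L$. The group $\Gamma_1$ is a cocompact lattice in $\Osc$.
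\end{corollary}

By contrast, replace the Heisenberg group inside $\Osc$ by the five-dimensional one, with two expanded and two contracted directions. There is then a commuting pair, and $L$ embeds.

\subsection{Invariant random maps}
\begin{definition}\label{defn:random}
Let $H$ be a finitely generated group, and let $G$ be a connected Lie group or a finitely generated group. Give the set of maps $f:H\to G$ with $f(1)=1$ the topology of pointwise convergence. The group $H$ acts on it on the right by
\[
 (\theta_gf)(g')=f(g)^{-1}f(gg').
\]
An \textbf{invariant random map} from $H$ to $G$ is a Borel probability measure on this set which is invariant under every $\theta_g$. It is
\begin{enumerate}
 \item \textbf{integrable} if $d(1,f(g))$ has finite expectation for every $g\in H$; and
 \item \textbf{proper} if, almost surely, bounded subsets of $G$ have finite preimages.
\end{enumerate}
\end{definition}

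For amenable groups, this notion is more general than that of a regular map. Passing from a coarse map to an invariant measure is an idea of Shalom \cite{Shalom}; see also \cite{DKLMT}.

\begin{proposition}\label{prop:random}
Let $H,G$ be as above, with $H$ amenable. If there is a regular map $H\to G$, then there is a proper invariant random map from $H$ to $G$ which is supported on maps with a common Lipschitz constant.
\end{proposition}

All our non-embedding results come from the following theorem.

\begin{theorem}\label{thm:obstruction}
Let $N$ be a simply connected nilpotent Lie group and let $D$ be a derivation of $\fn$ with real eigenvalues. If there is a proper integrable invariant random map from $L$ to $N\rtimes_D\R$, then $D$ has a commuting pair.
\end{theorem}

The proof has three steps. First, the ergodic theorem shows that the $\R$-coordinate changes at an almost constant rate along most ascending paths in $L$. This takes the place of the coarse differentiation of Eskin--Fisher--Whyte \cite{EFW}, and is in the spirit of Austin's work on integrable measure equivalence of nilpotent groups \cite{Austin}. Second, a shadowing lemma of the kind familiar from hyperbolic dynamics replaces these paths by cosets of $\R$. We obtain a large array of points of $N$ whose rows lie near cosets of $U^+$ and whose columns lie near cosets of $U^-$. Third, we show that without a commuting pair, a fixed number $m$ of well-separated cosets of $U^+$ cannot stay close together for long enough to support such an array (Proposition \ref{prop:cosets}).

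Arrays with two rows and two columns correspond to the quadrilaterals of \cite{EFW}. They are not enough here: the number $m$ must be allowed to grow with the nilpotency class, as we show in Section \ref{sec:examples}. We find $m$ using uniform finiteness in semialgebraic families.

\section{Quasi-isometric embeddings of the lamplighter group}
Here we establish the implications $(v)\Rightarrow(i)\Rightarrow(ii)$ of Theorem \ref{thm:main}. Throughout this section, $G$ is triangulable, with Lie algebra $\fg$ and nilradical $\fn$.

\begin{lemma}\label{lem:pair}
Let $t\in\fg$, and let $x,y\in\fg$ be non-zero commuting vectors. Suppose that $x$ is a sum of generalised eigenvectors of $\ad(t)$ with positive eigenvalues, and that $y$ is such a sum with negative eigenvalues. Then $\fg$ contains some $\sol_a$.
\end{lemma}
\begin{proof}
Let $\lambda>0$ be the largest eigenvalue for which $x$ has a non-zero component $x_\lambda$. Choose $k$ maximal such that $x_0=(\ad(t)-\lambda)^kx_\lambda$ is non-zero. Then $[t,x_0]=\lambda x_0$, and
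\[
 k!\,s^{-k}e^{-\lambda s}e^{s\ad(t)}x\longrightarrow x_0\qquad\text{as } s\to+\infty.
\]
In the same way, suitable multiples of $e^{s\ad(t)}y$ converge to an eigenvector $y_0$ with eigenvalue $-\mu<0$. Each $e^{s\ad(t)}$ is an automorphism of $\fg$, so $[x_0,y_0]=0$. Thus $t/\lambda$, $x_0$ and $y_0$ span a copy of $\sol_{\mu/\lambda}$.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
If $\dim(\fg/\fn)\geq2$, then $\fg$ contains some $\sol_a$.
\end{lemma}
\begin{proof}
The nilradical is the common kernel of the diagonal entries of the adjoint representation. Let $\fh$ be a Cartan subalgebra, and let $\fg=\bigoplus_\alpha\fg_\alpha$ be the decomposition into generalised weight spaces. The weights $\alpha\in\fh^*$ are the restrictions of those diagonal entries. Since $\fg=\fh+[\fg,\fg]=\fh+\fn$, they span a space of dimension $\dim(\fg/\fn)$.

Choose linearly independent weights $\alpha,\beta$ and non-zero vectors $x\in\fg_\alpha$, $y'\in\fg_\beta$. We have $\ad(x)^ky'\in\fg_{\beta+k\alpha}$, so there is a largest $k\geq0$ for which $y=\ad(x)^ky'$ is non-zero. Then $[x,y]=0$. As $\alpha$ and $\beta+k\alpha$ are independent, some $t\in\fh$ satisfies $\alpha(t)=1$ and $(\beta+k\alpha)(t)=-1$. Now apply Lemma \ref{lem:pair}.
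\end{proof}

The next lemma is essentially Theorem \ref{thm:HMTsol}. We include a proof which measures distances directly in $G$.

\begin{lemma}\label{lem:embed}
If $\fg$ contains some $\sol_a$, then $L$ quasi-isometrically embeds into $G$.
\end{lemma}
\begin{proof}
Let $t,x,y$ be the standard basis of $\sol_a\subseteq\fg$, and choose $b$ with $e^b\geq3$ and $e^{ab}\geq3$. Regarding the values $w_l$ of $w$ as the real numbers $0$ and $1$, set
\[
 f(w,i)=\exp\Big(\sum_{l\geq i}w_le^{bl}\,x+\sum_{l<i}w_le^{-abl}\,y\Big)\exp(ibt).
\]
If $(w',i+1)=(w,i)s_e$, then $f(w,i)^{-1}f(w',i+1)=\exp(-w_ix+w'_iy)\exp(bt)$. There are only four such elements, so $f$ is Lipschitz.

For two arbitrary points, write
\[
 g=f(w,i)^{-1}f(w',i')=\exp(Ax+By)\exp((i'-i)bt).
\]
Then $\Ad(g)x=e^{b(i'-i)}x$ and $\Ad(g)t=t-Ax+aBy$. Since $\ln\|\Ad(g^{\pm1})\|$ is at most a constant multiple of $d(1,g)$, there is a constant $C$ with
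\begin{equation}\label{eq:lower}
 |i-i'|+\ln(1+|A|+|B|)\leq C\,d(1,g)+C.
\end{equation}
Suppose first that $i=i'$ and $w\neq w'$, and let $r=\max\{|l-i|: w_l\neq w'_l\}$. By the choice of $b$, the largest term of each of the sums defining $A$ and $B$ is at least twice the total of the others in absolute value. Hence $\max\{|A|,|B|\}\geq3^r/2$. The distance from $(w,i)$ to $(w',i)$ in $L$ is at most a constant multiple of $r+1$, so \eqref{eq:lower} bounds it by an affine function of $d(1,g)$.

In general, replacing $(w',i')$ by $(w',i)$ changes both distances by at most a constant multiple of $|i-i'|$, which is also controlled by \eqref{eq:lower}.
\end{proof}

\section{The geometry of \texorpdfstring{$N\rtimes_D\R$}{semidirect products}}\label{sec:geometry}
Until the end of Section \ref{sec:random}, we fix $N$ and $D$ as in Theorem \ref{thm:obstruction} and put $G=N\rtimes_D\R$. Elements of $G$ are written $n\tau^s$ with $n\in N$ and $s\in\R$, where
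\[
 \tau^sn\tau^{-s}=\varphi_s(n):=\exp(e^{sD}\log n).
\]
The \textbf{height} $h(n\tau^s)=s$ is a Lipschitz homomorphism $G\to\R$. Fix a Euclidean norm on $\fn$ and set $\|n\|=\|\log n\|$. The words polynomial and semialgebraic refer to exponential coordinates on $N$. For $\Lambda\geq2$ define
\[
 N(\Lambda)=\{n\in N:\|n\|\leq\Lambda\},\qquad
 G(\Lambda)=\{n\tau^s: n\in N(\Lambda),\ |s|\leq\ln\Lambda\}.
\]
The letter $C$ denotes constants which may change from line to line. Unless we say otherwise, they depend only on $N$, $D$ and the chosen metrics. Since $\Lambda\geq2$, multiplicative constants can be absorbed into a power $\Lambda^C$.

\subsection{Polynomial estimates}
The Jordan form of $D$ gives, for all $s\geq0$,
\begin{equation}\label{eq:jordan}
 \big\|e^{sD}|_{\fu^-\oplus\fn^0}\big\|\leq(2+s)^C
 \qquad\text{and}\qquad
 \big\|e^{-sD}|_{\fn^0\oplus\fu^+}\big\|\leq(2+s)^C.
\end{equation}

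\begin{lemma}\label{lem:poly}
There is a constant $C$ such that the following hold for all $\Lambda\geq2$ and $\rho\geq1$.
\begin{enumerate}
 \item[$(a)$] $N(\Lambda)N(\Lambda)\subseteq N(\Lambda^C)$ and $G(\Lambda)G(\Lambda)\subseteq G(\Lambda^C)$. Moreover, $\|\Ad(n)|_\fn\|\leq\Lambda^C$ for $n\in N(\Lambda)$.
 \item[$(b)$] Every $n\in N$ is uniquely a product $vzu$ with $v\in U^-$, $z\in N^0$ and $u\in U^+$, and the three factors are polynomial functions of $n$.
 \item[$(c)$] If $n:[0,1]\to N$ is absolutely continuous and $\int_0^1\|n^{-1}\dot n\|\leq\Lambda$, then $n(0)^{-1}n(1)\in N(\Lambda^C)$.
 \item[$(d)$] The ball of radius $\rho$ about $1$ in $G$ is contained in $G(e^{C\rho})$.
 \item[$(e)$] $G(\Lambda)$ is covered by at most $\Lambda^C$ unit balls of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ holds because multiplication in $N$ and its adjoint representation are polynomial, and $\|e^{sD}\|\leq e^{C|s|}$.

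For $(b)$, uniqueness follows from the facts that the subgroup $\exp(\fu^-\oplus\fn^0)$ meets $U^+$ trivially and that $U^-$ meets $N^0$ trivially. For existence we use induction on the nilpotency class. Let $Z$ be the last non-trivial term of the lower central series. It is central, and its Lie algebra is $D$-invariant, so $Z=(Z\cap U^-)(Z\cap N^0)(Z\cap U^+)$. Factorise the image of $n$ in $N/Z$, and lift the factors linearly to $v\in U^-$, $z\in N^0$ and $u\in U^+$. The element $(vzu)^{-1}n\in Z$ is polynomial in $n$, and its three components can be absorbed into $v$, $z$ and $u$.

For $(c)$, embed $N$ in a group of unipotent upper triangular matrices. Then $n(0)^{-1}n(1)$ is a sum of boundedly many iterated integrals of $n^{-1}\dot n$, and its logarithm is a polynomial in its entries.

For $(d)$, an element of the ball is a product of $\lceil\rho\rceil$ elements $n_i\tau^{s_i}$ with $\|n_i\|,|s_i|\leq C$. It therefore equals $\big(\prod_i\varphi_{t_i}(n_i)\big)\tau^s$ with $|t_i|,|s|\leq C\rho$. Apply $(c)$ to the corresponding concatenation of arcs of one-parameter subgroups.

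For $(e)$, the $1$-neighbourhood of $G(\Lambda)$ lies in $G(\Lambda^C)$ by $(a)$ and $(d)$. The left Haar measure is $e^{-s\operatorname{tr}D}\,dn\,ds$, so this neighbourhood has measure at most $\Lambda^C$, for a larger $C$. This bounds the size of a maximal $1$-separated subset of $G(\Lambda)$.
\end{proof}

With the notation of $(b)$, we define polynomial maps $\pi(n)=vz$ and $\nu(n)=v$. For $v'\in U^-$ and $u'\in U^+$ they satisfy
\begin{equation}\label{eq:equivariance}
 \pi(v'nu')=v'\pi(n)\qquad\text{and}\qquad\nu(v'nu')=v'\nu(n).
\end{equation}

\subsection{Shadowing}
A sequence in $G$ whose height increases at a constant rate stays near a coset of $\{\tau^s\}$. Because of the neutral subgroup $N^0$, the error is polynomial in the length of the sequence.

\begin{lemma}\label{lem:shadow}
For each $\sigma\geq0$ there is a constant $C$ with the following property. Let $\Lambda\geq\max\{2,l\}$, and let $e_0,\ldots,e_l\in G$ satisfy $e_{i-1}^{-1}e_i\in N(\Lambda)\tau^\sigma$ for $1\leq i\leq l$. Then there are $w_0,\ldots,w_l\in N(\Lambda^C)$ such that
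\[
 e_iw_i=e_0w_0\tau^{\sigma i}\qquad\text{for } 0\leq i\leq l.
\]
\end{lemma}
\begin{proof}
Let $\fn=\fn_1\supseteq\fn_2\supseteq\cdots$ be the lower central series. Suppose that $e_{i-1}^{-1}e_i=\exp(\xi_i)\tau^\sigma$, with $\xi_i\in\fn_c$ and $\|\xi_i\|\leq\Lambda^C$ for all $i$. This holds for $c=1$. We will multiply each $e_i$ on the right by an element of $N(\Lambda^C)$ so that it holds for $c+1$, with a larger constant. After boundedly many such steps all the $\xi_i$ vanish, and the lemma follows from Lemma \ref{lem:poly}$(a)$.

Write $\xi_i=\xi_i'+\xi_i^+$ with $\xi_i'\in\fu^-\oplus\fn^0$ and $\xi_i^+\in\fu^+$. Both components lie in $\fn_c$, as $\fn_c$ is $D$-invariant. For $0\leq i\leq l$ put
\[
 \zeta_i=\sum_{i<j\leq l}e^{(j-i-1)\sigma D}\xi_j'-\sum_{1\leq j\leq i}e^{(j-i-1)\sigma D}\xi_j^+\ \in\ \fn_c.
\]
Then $\zeta_{i-1}-e^{\sigma D}\zeta_i=\xi_i$, and $\|\zeta_i\|\leq\Lambda^C$ by \eqref{eq:jordan}. After replacing $e_i$ by $e_i\exp(\zeta_i)$, the $i$th increment is
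\[
 \exp(-\zeta_{i-1})\exp(\xi_i)\exp(e^{\sigma D}\zeta_i)\,\tau^\sigma.
\]
The three exponents lie in $\fn_c$ and sum to zero. Hence the product of the three exponentials lies in $\exp(\fn_{c+1})$, and it has norm at most $\Lambda^C$ by Lemma \ref{lem:poly}$(a)$.
\end{proof}

\section{Points close to several cosets of \texorpdfstring{$U^+$}{the expanded subgroup}}
This section contains the only use of the absence of commuting pairs. Given $n,o\in N$, the element $\pi(n^{-1}o)$ describes the coset $oU^+$ as seen from $n$, and $\nu(n^{-1}o)$ is its displacement in the direction of $U^-$.

\begin{proposition}\label{prop:cosets}
Suppose that $D$ has no commuting pair. There are an integer $m\geq2$ and constants $K,C\geq2$ with the following property. For $o_1,\ldots,o_m\in N$ and $\Lambda\geq2$, let $\cX(o_1,\ldots,o_m;\Lambda)$ be the set of $n\in N$ such that
\begin{enumerate}
 \item $\|\pi(n^{-1}o_j)\|\leq\Lambda$ for all $j$; and
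 \item $\|\nu(n^{-1}o_j)^{-1}\nu(n^{-1}o_k)\|>K$ whenever $j\neq k$.
\end{enumerate}
Then this set is covered by at most $C$ left translates of $N(\Lambda^C)$.
\end{proposition}

The idea is that the map $n\mapsto(\pi(n^{-1}o_j))_j$ is an immersion at each point of this set, with polynomial control. Its values lie in a ball of radius comparable to $\Lambda$, and an algebraic curve of bounded degree in such a ball cannot be long.

\subsection{Background on semialgebraic families}
We use a standard consequence of Hardt's triviality theorem. Length estimates of this kind are developed in \cite{YC}. Recall that a continuous semialgebraic function on $[0,1]$ is piecewise monotone and is $C^1$ outside a finite set, so it is absolutely continuous.

\begin{lemma}\label{lem:semialg}
Let $X\subseteq\R^p\times\R^q$ be semialgebraic, and let $\Phi:X\to\R^r$ be a semialgebraic map which is continuous on each fibre $X_s$, $s\in\R^p$. There is an integer $M\geq1$ such that, for every $s$:
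\begin{enumerate}
 \item $X_s$ has at most $M$ connected components; and
 \item any two points of a component are joined by a continuous semialgebraic path $\gamma:[0,1]\to X_s$ for which $[0,1]$ splits into at most $M$ intervals on which every coordinate of $\Phi(s,\gamma(\cdot))$ is monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem 9.3.2]{BCR}, there is a finite semialgebraic partition of $\R^p$ such that, over each piece $S$, there is a fibre-preserving semialgebraic homeomorphism between $X$ and a product $S\times F$. By triangulation \cite[Theorem 9.2.1]{BCR}, we may take $F$ to be a union of open simplices of a finite simplicial complex. This gives the first assertion.

Two points in one component of $F$ are joined inside $F$ by a polygonal path through barycentres, with a bounded number of segments. The polygonal paths in $F$ with that number of segments are parametrised by a semialgebraic set. Thus the resulting functions $\Phi(s,\gamma(\cdot))$ belong to finitely many semialgebraic families. By cell decomposition, the number of intervals of monotonicity is bounded in each family \cite[Chapter 3]{vdD}.
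\end{proof}

\subsection{Conjugates of \texorpdfstring{$\fu^+$}{the expanded subalgebra}}
Assume for the rest of the section that $D$ has no commuting pair. By compactness, $\|[x,y]\|$ is bounded below on pairs of unit vectors $x\in\fu^+$, $y\in\fu^-$. We can therefore choose $\beta\in(0,1)$ so small that the cone
\[
 \cC=\{\eta\in\fn\setminus\{0\}:\dist(\eta,\fu^+)\leq\beta\|\eta\|\}
\]
satisfies
\begin{equation}\label{eq:cone}
 \|[\eta,\zeta]\|\geq\beta\|\eta\|\,\|\zeta\|\qquad\text{for all }\eta\in\cC\text{ and }\zeta\in\fu^-.
\end{equation}
This is also true, trivially, when $\fu^+$ or $\fu^-$ is zero.

\begin{lemma}\label{lem:cone}
There are an integer $m\geq2$ and a constant $K\geq2$ with the following property. If $v_1,\ldots,v_m\in U^-$ satisfy $\|v_j^{-1}v_k\|>K$ whenever $j\neq k$, then for every $\xi\in\fn$ there is some $j$ with $\Ad(v_j^{-1})\xi\notin\cC$.
\end{lemma}
\begin{proof}
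The sets
\[
 Z_\xi=\{v\in U^-:\Ad(v^{-1})\xi\in\cC\},\qquad\xi\in\fn,
\]
form a semialgebraic family. Apply Lemma \ref{lem:semialg} with $\Phi(\xi,v)=(\eta/\|\eta\|,\|\eta\|)$, where $\eta=\Ad(v^{-1})\xi$, and put $m=M+1$. It suffices to bound $\|v^{-1}v'\|$, independently of $\xi$, when $v$ and $v'$ lie in the same component of $Z_\xi$.

Join them by a path $v(t)$ as in Lemma \ref{lem:semialg}. Put
\[
 \zeta=v^{-1}\dot v\in\fu^-,\qquad \eta=\Ad(v^{-1})\xi\in\cC,\qquad \ell=\int_0^1\|\zeta\|<\infty.
\]
We have $\dot\eta=[\eta,\zeta]$ almost everywhere, so \eqref{eq:cone} gives $\beta\ell\leq\int_0^1\|\dot\eta\|/\|\eta\|$. This integral is at most the length of the path $\eta/\|\eta\|$ plus the total variation of $\ln\|\eta\|$. Using the intervals of monotonicity, we obtain
\[
 \beta\ell\leq2M\dim\fn+M\ln\frac{\max_t\|\eta(t)\|}{\min_t\|\eta(t)\|}.
\]
On the other hand, $\eta(t')=\Ad(v(t')^{-1}v(t))\eta(t)$. By Lemma \ref{lem:poly}$(c)$ and $(a)$, the ratio on the right is therefore at most $(2+\ell)^C$. Hence $\ell\leq C+C\ln(2+\ell)$, which bounds $\ell$ independently of $\xi$. One more application of Lemma \ref{lem:poly}$(c)$ bounds $\|v(0)^{-1}v(1)\|$.
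\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cosets}]
Take $m$ and $K$ from Lemma \ref{lem:cone}. The sets $\cX(o_1,\ldots,o_m;\Lambda)$ form a semialgebraic family with parameters $o_1,\ldots,o_m,\Lambda$. Apply Lemma \ref{lem:semialg} with $\Phi=(\log\pi(n^{-1}o_j))_{j\leq m}$. The number of components is bounded, so it is enough to prove that $n(0)^{-1}n(1)\in N(\Lambda^C)$ for each path $n(t)$ supplied by that lemma.

Factorise $n(t)^{-1}o_j=v_j(t)z_j(t)u_j(t)$ as in Lemma \ref{lem:poly}$(b)$, and put $p_j=v_jz_j$. Then $p_j\in N(\Lambda)$, and hence $v_j=\nu(p_j)\in N(\Lambda^C)$. Let $c_j(t)=\|\frac{d}{dt}\log p_j(t)\|$. Each coordinate of $\log p_j$ is bounded by $\Lambda$ and has boundedly many intervals of monotonicity, so
\begin{equation}\label{eq:short}
 \int_0^1c_j\leq C\Lambda.
\end{equation}
The derivative of the exponential map is polynomial, so $\|\dot p_jp_j^{-1}\|\leq\Lambda^Cc_j$.

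Put $\xi=n^{-1}\dot n$. Taking right logarithmic derivatives in the identity $n^{-1}o_j=p_ju_j$, and then applying $\Ad(v_j^{-1})$, we find that almost everywhere
\[
 -\Ad(v_j^{-1})\xi=\Ad(v_j^{-1})(\dot p_jp_j^{-1})+\Ad(z_j)(\dot u_ju_j^{-1}).
\]
The last term lies in $\fu^+$, because $[\fn^0,\fu^+]\subseteq\fu^+$. Therefore
\[
 \dist\big(\Ad(v_j^{-1})\xi,\fu^+\big)\leq\Lambda^Cc_j\qquad\text{for all }j.
\]
At each time, $v_1,\ldots,v_m$ satisfy the hypothesis of Lemma \ref{lem:cone}. So for some $j$, depending on $t$, the left-hand side is at least $\beta\|\Ad(v_j^{-1})\xi\|\geq\Lambda^{-C}\|\xi\|$. It follows that
\[
 \|\xi\|\leq\Lambda^C\sum_{j=1}^mc_j
\]
almost everywhere. By \eqref{eq:short} we have $\int_0^1\|\xi\|\leq\Lambda^C$, and Lemma \ref{lem:poly}$(c)$ completes the proof.
\end{proof}

\section{From random maps to commuting pairs}\label{sec:random}
We now turn to Theorem \ref{thm:obstruction}, which we prove in the following form.

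\begin{theorem*}
If $D$ has no commuting pair, then there is no proper integrable invariant random map from $L$ to $G=N\rtimes_D\R$.
\end{theorem*}

Suppose for a contradiction that $\PP$ is such a random map. Almost every ergodic component of $\PP$ is proper and integrable, so we may assume that $\PP$ is ergodic. Define its \textbf{slope} by
\[
 \sigma=\frac12\int\big(h(f(s_0))+h(f(s_1))\big)\,d\PP(f).
\]
Replacing $\tau^s$ by $\tau^{-s}$ changes the signs of $h$ and $D$ and exchanges $\fu^+$ with $\fu^-$. It does not affect our hypothesis, so we may also assume that $\sigma\geq0$. In this section, constants $C$ may depend on $\sigma$.

\subsection{Typical paths and typical points}
An \textbf{ascending path} in $L$ is a sequence $g_0,\ldots,g_l$ with $g_i=g_{i-1}s_{\omega_i}$. We call $(\omega_1,\ldots,\omega_l)\in\{0,1\}^l$ its \textbf{label}. Given $f:L\to G$, the path is \textbf{$\rho$-straight} if, for $1\leq i\leq l$,
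\[
 |h(f(g_i))-h(f(g_0))-\sigma i|\leq\rho\qquad\text{and}\qquad d(f(g_{i-1}),f(g_i))\leq\rho.
\]

\begin{lemma}\label{lem:straight}
Let $\varepsilon>0$. Choose $f$ according to $\PP$ and, independently, a uniformly random label of length $l$. The probability that the path from $1$ with this label is $\varepsilon l$-straight tends to $1$ as $l\to\infty$.
\end{lemma}
\begin{proof}
Let $\omega=(\omega_1,\omega_2,\ldots)$ be a sequence of independent fair bits, and consider the measure-preserving transformation
\[
 S(f,\omega)=(\theta_{s_{\omega_1}}f,(\omega_2,\omega_3,\ldots)).
\]
Kakutani's random ergodic theorem \cite{Kakutani} states that such a skew product is ergodic whenever every set invariant under both $\theta_{s_0}$ and $\theta_{s_1}$ is null or conull. This applies because $s_0,s_1$ generate $L$ and $\PP$ is ergodic.

Put $F(f,\omega)=f(s_{\omega_1})$ and $g_i=s_{\omega_1}\cdots s_{\omega_i}$. Then $f(g_{i-1})^{-1}f(g_i)=F(S^{i-1}(f,\omega))$. Both $h\circ F$ and $d(1,F)$ are integrable, and $h\circ F$ has mean $\sigma$. By Birkhoff's theorem, almost surely $h(f(g_i))=\sigma i+o(i)$ and $d(f(g_{i-1}),f(g_i))=o(i)$. The maxima of these errors over $i\leq l$ are then $o(l)$ almost surely, and hence in probability.
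\end{proof}

Since $\PP$ is proper, we can fix $\kappa$ such that, with probability at least $\frac78$, at most $\kappa$ points of $L$ are mapped within distance $2$ of $f(1)$. Call $g\in L$ \textbf{sparse} for $f$ if at most $\kappa$ points are mapped within distance $2$ of $f(g)$. By invariance, each $g$ is sparse with probability at least $\frac78$. A unit ball contains the images of at most $\kappa$ sparse points. So, by Lemma \ref{lem:poly}$(e)$,
\begin{equation}\label{eq:count}
 \#\{g\in L: g\text{ is sparse and }f(g)\in\gamma\,G(\Lambda)\}\leq\kappa\Lambda^C
\end{equation}
for all $\gamma\in G$ and $\Lambda\geq2$.

\subsection{Proof of Theorem \ref{thm:obstruction}}
We use parameters $0<\varepsilon<\delta<1$ and an integer $R$. We will choose $\delta$ small, then $\varepsilon$ small in terms of $\delta$, and finally $R$ large. None of the constants $C$ below depends on these three parameters. Put $k=\lfloor\delta R\rfloor$ and $l=k+R$.

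\medskip\noindent\textbf{Step 1: an array of paths.}
Let $J$ be the set of functions $\Z\to\Z_2$ supported in $[-k,0)$, and let $X$ be the set of those supported in $[0,R)$. Thus $|J|=2^k$ and $|X|=2^R$. For $(j,x)\in J\times X$ there is a unique ascending path from $(x,-k)$ to $(j,R)$. It has length $l$, its label is the concatenation of $j$ and $x$, and its $k$th vertex is
\[
 g_{j,x}=(j+x,0).
\]
The points $g_{j,x}$ are pairwise distinct. Call $(j,x)$ \textbf{good} for $f$ if this path is $\varepsilon R$-straight and $g_{j,x}$ is sparse.

By invariance of $\PP$, the probability that a path is straight depends only on its label. Each label of length $l$ occurs exactly once, and $l\leq2R$. Lemma \ref{lem:straight} therefore shows that, for large $R$, the expected proportion of good pairs is at least $\frac34$. Fix a map $f$ for which the proportion is at least $\frac34$.

Choose $j_0\in J$ such that $X'=\{x:(j_0,x)\text{ is good}\}$ has at least $\frac34|X|$ elements. At most $\frac14|J||X|\leq\frac13|J||X'|$ pairs fail to be good, so at least half of the pairs in $J\times X'$ are good. Multiplying $f$ on the left by a fixed element of $G$ does not affect goodness or \eqref{eq:count}, so we may assume that $h(f(j_0,R))=\sigma R$. Then
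\begin{equation}\label{eq:height}
 |h(f(x,-k))+\sigma k|\leq\varepsilon R\qquad\text{for all }x\in X'.
\end{equation}
Define $n_x,o_j\in N$ by the conditions $f(x,-k)\in n_x\tau^{\R}$ and $f(j,R)\in o_j\tau^{\R}$, and put
\[
 v_{j,x}=\nu(n_x^{-1}o_j).
\]

\medskip\noindent\textbf{Step 2: shadowing.}
We claim that every good pair $(j,x)\in J\times X'$ satisfies
\begin{equation}\label{eq:claim}
 \pi(n_x^{-1}o_j)\in N(e^{C\delta R})
 \qquad\text{and}\qquad
 f(g_{j,x})\in n_xv_{j,x}\,G(e^{C\varepsilon R}).
\end{equation}
Let $g_0,\ldots,g_l$ be the associated path, and let $e_i$ be the point of $f(g_i)\tau^{\R}$ with height $\sigma(i-k)$. By straightness and \eqref{eq:height}, the heights of $e_i$ and $f(g_i)$ differ by at most $2\varepsilon R$. So $d(e_{i-1},e_i)\leq C\varepsilon R$, and Lemma \ref{lem:poly}$(d)$ gives $e_{i-1}^{-1}e_i\in N(e^{C\varepsilon R})\tau^\sigma$.

For large $R$ we have $l\leq e^{\varepsilon R}$. Lemma \ref{lem:shadow} then provides $w_i\in N(e^{C\varepsilon R})$ with $e_iw_i=e_0w_0\tau^{\sigma i}$. As $e_0=n_x\tau^{-\sigma k}$ and $e_l=o_j\tau^{\sigma R}$, this yields
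\begin{equation}\label{eq:middle}
 e_kw_k=n_x\varphi_{-\sigma k}(w_0)=o_j\varphi_{\sigma R}(w_l).
\end{equation}
Factorise $w_0$ and $w_l^{-1}$ using Lemma \ref{lem:poly}$(b)$. By \eqref{eq:jordan}, and the bound $\|e^{-\sigma kD}\|\leq e^{C\delta R}$, we can write
\[
 \varphi_{-\sigma k}(w_0)=vb\qquad\text{and}\qquad\varphi_{\sigma R}(w_l^{-1})=b'u,
\]
where $v\in U^-\cap N(e^{C\delta R})$, $u\in U^+$ and $b,b'\in N(e^{C\varepsilon R})$. Now \eqref{eq:middle} gives $n_x^{-1}o_j=vbb'u$. By \eqref{eq:equivariance},
\[
 \pi(n_x^{-1}o_j)=v\,\pi(bb')\qquad\text{and}\qquad v_{j,x}=v\,\nu(bb').
\]
The first equality proves the first part of \eqref{eq:claim}. The second, together with \eqref{eq:middle}, shows that
\[
 e_k=n_xv_{j,x}\,\nu(bb')^{-1}bw_k^{-1}\in n_xv_{j,x}\,N(e^{C\varepsilon R}).
\]
Since $f(g_{j,x})=e_k\tau^s$ with $|s|\leq2\varepsilon R$, the claim follows.

\medskip\noindent\textbf{Step 3: choosing $m$ rows.}
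Let $m$ and $K$ be given by Proposition \ref{prop:cosets}. Fix a good pair $(j,x)\in J\times X'$. If $(j',x)$ is also good and $\|v_{j,x}^{-1}v_{j',x}\|\leq K$, then \eqref{eq:claim} places $f(g_{j',x})$ in $n_xv_{j,x}G(e^{C\varepsilon R})$. By \eqref{eq:count}, there are at most $\kappa e^{C\varepsilon R}$ such $j'$. Choose $\varepsilon$ so that, for this constant, $C\varepsilon<\delta\ln2$. Then these $j'$ form a proportion $o(1)$ of $J$ as $R\to\infty$, uniformly in $(j,x)$.

Choose $x\in X'$ and $j_1,\ldots,j_m\in J$ independently and uniformly. By Jensen's inequality, all the pairs $(j_r,x)$ are good with probability at least $2^{-m}$. The probability that they are all good and that $\|v_{j_r,x}^{-1}v_{j_{r'},x}\|\leq K$ for some $r\neq r'$ is $o(1)$. So, for large $R$, we can fix $j_1,\ldots,j_m$ and a set $X''\subseteq X'$ with
\[
 |X''|\geq2^{-m-1}|X'|\geq2^{R-m-2}
\]
such that, for every $x\in X''$, all the pairs $(j_r,x)$ are good and $\|v_{j_r,x}^{-1}v_{j_{r'},x}\|>K$ whenever $r\neq r'$.

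\medskip\noindent\textbf{Step 4: counting columns.}
By Step 3 and \eqref{eq:claim}, every $x\in X''$ satisfies
\[
 n_x\in\cX(o_{j_1},\ldots,o_{j_m};e^{C\delta R}).
\]
Proposition \ref{prop:cosets} shows that these points $n_x$ lie in at most $C$ left translates of $N(e^{C\delta R})$. Moreover, $v_{j_1,x}=\nu(\pi(n_x^{-1}o_{j_1}))\in N(e^{C\delta R})$. Using \eqref{eq:claim} again, the images of the distinct sparse points $g_{j_1,x}$, $x\in X''$, lie in at most $C$ left translates of $G(e^{C\delta R})$. Thus \eqref{eq:count} gives
\[
 2^{R-m-2}\leq|X''|\leq C\kappa e^{C\delta R}.
\]
This last constant $C$ is independent of $\delta$, $\varepsilon$ and $R$. Taking $\delta<(\ln2)/C$ and $R$ large, we reach a contradiction. \qed

\section{Completing Theorems \ref{thm:main} and \ref{thm:poly}}\label{sec:complete}
It remains to pass from regular maps and couplings to random maps, and to assemble the results.

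\begin{proof}[Proof of Proposition \ref{prop:random}]
Let $f:H\to G$ be regular. After a left translation, $f(1)=1$. The maps $\theta_gf$ have a common Lipschitz constant, so the closure $\Omega$ of this family is compact and $H$-invariant. For each $\rho$ there is a bound, uniform in $g$, on the number of points which $\theta_gf$ sends into the open ball of radius $\rho$ about $1$. This bound passes to pointwise limits, so every map in $\Omega$ is proper. As $H$ is amenable, $\Omega$ carries an invariant probability measure.
\end{proof}

\begin{lemma}\label{lem:final}
Let $G$ be triangulable. If there is a proper integrable invariant random map from $L$ to $G$, then condition $(v)$ of Theorem \ref{thm:main} holds, with every choice of $t$.
\end{lemma}
\begin{proof}
If $G$ were nilpotent, then composing with the inclusion $G\to G\times\R$ would contradict Theorem \ref{thm:obstruction} for $D=0$. If $\dim(\fg/\fn)=1$ and $t\in\fg\setminus\fn$, then $G\cong N\rtimes_D\R$, where $D=\ad(t)|_\fn$ has real eigenvalues. Theorem \ref{thm:obstruction} gives a commuting pair. If $\dim(\fg/\fn)\geq2$, then $(v)$ holds by definition.
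\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition $(v)$, for a single choice of $t$, implies $(i)$ by Lemmas \ref{lem:pair} and \ref{lem:ranktwo}. Lemma \ref{lem:embed} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)\Rightarrow(iv)$ is immediate. Since $L$ is amenable, Proposition \ref{prop:random} and Lemma \ref{lem:final} show that $(iv)$ implies $(v)$ for every choice of $t$.
\end{proof}

Corollary \ref{cor:monotone} follows by composing a regular map $L\to G$ with the given map $G\to G'$.

\medskip
A \textbf{measure subgroup coupling} from $L$ to a finitely generated group $\Gamma$ is a standard $\sigma$-finite measure space $(\Omega,\mu)$ with commuting free measure-preserving actions of $L$ and $\Gamma$. Both actions are required to have measurable fundamental domains, and a fundamental domain $Y$ for $\Gamma$ with $0<\mu(Y)<\infty$ is specified. For $g\in L$ and $y\in Y$, let $\alpha(g,y)$ be the element of $\Gamma$ such that $g\cdot y:=\alpha(g,y)gy$ lies in $Y$. This defines a measure-preserving action of $L$ on $Y$, and
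\[
 \alpha(gg',y)=\alpha(g,g'\cdot y)\,\alpha(g',y).
\]
The coupling is \textbf{integrable} if the word length of $\alpha(g,\cdot)$ is integrable on $Y$ for every $g\in L$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Given an integrable coupling, put $f_y(g)=\alpha(g^{-1},y)^{-1}$. The cocycle identity gives $\theta_gf_y=f_{g^{-1}\cdot y}$. So choosing $y\in Y$ at random defines an integrable invariant random map $f$ from $L$ to $\Gamma$.

To see that it is proper, fix $\gamma\in\Gamma$. The function $y\mapsto\#\{g\in L:gy\in\gamma^{-1}Y\}$ on $\Omega$ is $L$-invariant, and its integral over a fundamental domain for $L$ is $\mu(Y)$. It is therefore finite almost everywhere. On $Y$ it counts the elements $g$ with $\alpha(g,y)=\gamma$.

Let $G$ be a triangulable model of $\Gamma$. Since $\Gamma$ is amenable, Proposition \ref{prop:random} gives a proper, uniformly Lipschitz invariant random map $\psi$ from $\Gamma$ to $G$. Take it to be independent of $f$. Then $\psi\circ f$ is proper and integrable. It is also invariant, because
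\[
 \theta_g(\psi\circ f)=(\theta_{f(g)}\psi)\circ(\theta_gf)
\]
and, conditionally on $f$, the map $\theta_{f(g)}\psi$ has the same law as $\psi$. By Lemma \ref{lem:final} and Theorem \ref{thm:main}, $L$ quasi-isometrically embeds into $G$, and hence into $\Gamma$.
\end{proof}

\subsection{Groups without commuting pairs}\label{sec:examples}
We give two families of examples. The first contains lattices, and the second has unbounded nilpotency class. Write $P_p$ for the space of real polynomials in a variable $T$ of degree less than $p$.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Let $N_p=P_p\times P_p\times P_{2p-1}$, with multiplication
\[
 (x,y,z)(x',y',z')=\big(x+x',\ y+y',\ z+z'+\tfrac12(xy'-yx')\big),
\]
and let $D(x,y,z)=(x,-y,0)$. The bracket $\fu^+\times\fu^-\to\fn^0$ is multiplication of polynomials, so there is no commuting pair. By Theorem \ref{thm:main}, there is no regular map from $L$ to $G_p=N_p\rtimes_D\R$. Note that $G_1=\Osc$.

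Let a bar denote Galois conjugation in $\Z[\sqrt2]$. The elements $(x,\bar x,\sqrt2z)$, where $x$ has coefficients in $\Z[\sqrt2]$ and $z$ has integer coefficients, form a cocompact lattice $\Delta_p$ in $N_p$. If $e^s=3+2\sqrt2$, then $e^{-s}=3-2\sqrt2$, so $\varphi_s(\Delta_p)=\Delta_p$. Thus $\Gamma_p=\Delta_p\rtimes\langle\tau^s\rangle$ is a cocompact lattice in $G_p$. It is polycyclic of Hirsch length $4p$, and it has exponential growth because $D$ has a non-zero eigenvalue. There is no regular map $L\to\Gamma_p$, and Theorem \ref{thm:poly} excludes an integrable coupling.
\end{proof}

For the second family, fix $d\geq1$. Let $\fn=\R\partial\ltimes P_{d+1}$, where $P_{d+1}$ is abelian and $[\partial,\xi]=d\xi/dT$. Define a derivation by $D\partial=-\partial$ and $DT^i=iT^i$. Then $\fu^-=\R\partial$, and $\fu^+$ consists of the polynomials which vanish at $0$. A non-zero polynomial of this kind has non-zero derivative, so there is no commuting pair and Theorem \ref{thm:obstruction} applies.

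The conjugates of $\fu^+$ under $U^-$ are the spaces of polynomials vanishing at a given real number, and any $d$ of them intersect non-trivially. So for any $v_1,\ldots,v_d\in U^-$, however far apart, there is some $\xi\neq0$ with $\pi(\exp(-s\xi)v_j)=v_j$ for all $j$ and all $s\in\R$. Hence Proposition \ref{prop:cosets} requires $m>d$ for this group.

\section{Questions}
Our argument uses paths in real semialgebraic sets. Solvable groups of finite rank which are not polycyclic involve $p$-adic nilpotent groups as well, and commuting pairs can be defined there in the same way.

\begin{question}
Does the analogue of Theorem \ref{thm:obstruction} hold over $\mathbb{Q}_p$? Which finitely generated solvable groups of finite rank admit a regular map from $L$?
\end{question}

Integrability enters only through the ergodic theorem in Lemma \ref{lem:straight}. It would be interesting to know how close it is to being necessary.

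\begin{question}
For which increasing functions $\phi$ is there a proper invariant random map from $L$ to $\Osc$ such that $\phi(d(1,f(s_0)))$ and $\phi(d(1,f(s_1)))$ have finite expectation?
\end{question}

Finally, $\DL(2,2)$ is the horocyclic product of two trees. With more trees the height takes values in $\Z^r$ for some $r\geq2$, and one should expect the brackets within a Cartan subalgebra of the target to matter too.

\begin{question}
Which connected Lie groups admit a regular map from the horocyclic product of $r+1$ trivalent trees?
\end{question}

\end{document}
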